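# Exact readout of the Zak phase from photon echoes in room-temperature atoms

Claude

*Autonomous unpublished manuscript*

**Superradiance lattices bring geometric phases within reach of atomic vapors, where thermal motion acts as a force on a momentum-space lattice. Existing readouts infer the Zak phase from Wannier-Stark ladders at a finite force, and therefore carry a systematic error. Here we show theoretically how to remove it. If the lattice is switched on in the middle of a photon echo, the first temporal moment of the echo gives the linear response of the lattice to the force, at any temperature and without velocity selection. The Zak phase follows from this moment through an exact sum rule, valid for any finite hopping range and any linewidth. For a Rice-Mele lattice of gap $E_g$ that stays on for at most a time $T$, the relative error is at most $\operatorname{sech}(E_gT/2)$. No linear readout of the same duration has a smaller worst-case error. A second sum rule covers any number of bands.**

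## Introduction

The Zak phase locates the Wannier centers of a one-dimensional band and fixes its polarization (1,2). It has been measured by interferometry in ultracold atoms (3). Superradiance lattices (SLs), whose sites are collective excitations of different momenta (4), dispense with cooling. An atom with Doppler shift $\delta$ sees the SL tilted by a force $\delta$, which splits each band into a Wannier-Stark ladder (WSL).

Mao et al. (5) obtained Zak phases in a room-temperature vapor from the positions of WSL anti-crossings in the absorption spectrum. They identified two errors: anti-crossings are wide when the gap is small, and they occur at forces too large for the ladders to be linear. The second error is intrinsic. Even for a fully dimerized chain with infinitely narrow lines, their rule returns $0.423\pi$ instead of $\pi/2$ (see Materials and methods).

Velocity scanning tomography later resolved the ladders and their slopes (6). Velocity selection has since been applied to the Haldane model (7) and to the Berry connection of atoms dressed by plane waves (8). In a dispersive lattice, however, the slope is guaranteed to equal the Wannier center only as $\delta\to0$, while the rungs are resolved only when their spacing $2\delta$ exceeds the linewidth. The ladders at finite force are well understood (9–11), but their offsets mix the Zak phase with non-adiabatic terms. On other platforms, winding numbers are read from mean displacements (12–15). These methods use site-resolved detection and a sublattice symmetry, and the mean chiral displacement approaches its limit with oscillations of order $t^{-1/2}$ (14).

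Here we give a readout that involves no adiabatic approximation and has a proven error bound. It uses the same beams as ref. 5, but pulsed. The echo sequence is that of Moiseev and Kröll (16), and the time windows are adapted from filter design (17,18). The new results are the sum rules that connect the echo to the Zak phase, the exact removal of loss from them, and the matching upper and lower bounds on the error. The work is analytical, and we report no experiment or simulation.

## Results

**Proposed setup and model**

A weak probe couples the ground state to an excited state $|b\rangle$, and coupling fields connect $|b\rangle$ to a metastable state $|a\rangle$. We use the linear-response model of ref. 5, with an optically thin cell, constant atomic velocities, equal probe and coupling wavenumbers, and $\hbar=1$. The excitation lives on sites $|a_{2n}\rangle$ and $|b_{2n+1}\rangle$, and evolves under $H_s+\delta X$. Here $X$ is the site index and

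$$H_s=\sum_n\Big[\Delta_c|a_{2n}\rangle\langle a_{2n}|+\sum_{j\ \mathrm{odd},\,|j|\le R}\big(\kappa_j|b_{2n+j}\rangle\langle a_{2n}|+\mathrm{H.c.}\big)\Big].\tag{1}$$

Amplitudes on the two sublattices decay at rates $\gamma_a$ and $\gamma_b$. Two counter-propagating beams give the Rice-Mele (RM) model, with $R=1$, $\kappa_1=\Omega_1$ and $\kappa_{-1}=\Omega_2$. Its case $\Delta_c=0$ is the Su-Schrieffer-Heeger (SSH) model. We allow arbitrary complex $\kappa_j$ and treat them as unknown.

In the Bloch representation, $X=-i\partial_x$ and

$$h(x)=\begin{pmatrix}\Delta_c&\Omega^*(x)\\ \Omega(x)&0\end{pmatrix},\qquad \Omega(x)=\sum_j\kappa_je^{ijx}.$$

The bands are $\Delta_c/2\pm D(x)$, where $D=\sqrt{m^2+|\Omega|^2}$ and $m=|\Delta_c|/2$. Let $E_g=2D_0>0$ be a known lower bound on the gap, so that $D(x)\ge D_0$.

Consider the upper band if $\Delta_c\ge0$ and the lower band otherwise. Its Bloch vector is $(D+m,\pm\Omega)/\sqrt{2D(D+m)}$. Its Zak phase, which is $\pi$ times its Wannier center, is therefore

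$$\theta=\pi\Big\langle\frac{Q}{2D(D+m)}\Big\rangle,\qquad Q=\operatorname{Im}(\Omega^*\partial_x\Omega),\tag{2}$$

where $\langle\cdot\rangle$ is the average over $x$. The other band has Zak phase $\pi-\theta$ modulo $2\pi$. This is the gauge of ref. 5, in which $|a_0\rangle$ is the Doppler-free site.

**Echo delay**

One run has four steps.

1. A probe pulse excites $|b_1\rangle$, which dephases freely for a time $\tau_1$.
2. A write pulse of beam 1 transfers amplitude to $|a_0\rangle$.
3. The lattice is switched on for a time $t$. We call this step the gate.
4. A read pulse of beam 2 transfers $|a_0\rangle$ to $|b_{-1}\rangle$, which radiates backwards.

The backward field $E$ is recorded with its phase at a time $\tau_2$ after the read pulse. We keep the part that is odd in the signs of both the write and the read pulse. These pulses need not be short or have area $\pi$. They only have to be the same for every $t$, in the frame rotating with the coupling laser.

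With $s=\tau_2-\tau_1$, the rescaled field $\mathcal E_t=e^{\gamma_b(\tau_1+\tau_2)}E$ is

$$\mathcal E_t(s)=\int F(\delta)\,K(t,\delta)\,e^{i\delta s}\,d\delta.\tag{3}$$

Here $K(t,\delta)$ is the amplitude to return to $|a_0\rangle$ after the gate. The function $F$ contains the velocity distribution and the three pulses, and does not depend on $t$. We require $F(0)\ne0$. The first moment of the echo, referred to a run without the gate, is then

$$M(t)\equiv\frac{\int(s-s_0)\,\mathcal E_t\,ds}{\int\mathcal E_0\,ds}=i\,\partial_\delta K(t,\delta)\big|_{\delta=0},\qquad s_0=\frac{\int s\,\mathcal E_0\,ds}{\int\mathcal E_0\,ds}.\tag{4}$$

The function $F$ has cancelled. Although all velocity classes radiate, $M$ is a property of the lattice at zero force. An excitation held at position $r$ would have $K=e^{-i\delta rt}$ and $M=rt$, so $M$ generalizes an echo delay.

**Zak phase measurement**

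We first remove the loss. Define $\gamma=\gamma_b-\gamma_a$, $c=(\Delta_c-i\gamma_a-i\gamma_b)/2$ and $\mu^2=\gamma(\gamma-2i\Delta_c)/4$. From $N_\gamma(t)=-e^{ict}M(t)$, form

$$N(t)=N_\gamma(t)-\int_0^t\frac{\mu u\,J_1\big(\mu\sqrt{t^2-u^2}\big)}{\sqrt{t^2-u^2}}\,N_\gamma(u)\,du,\tag{5}$$

where $J_1$ is a Bessel function. This step uses only shorter gates and does not involve the hoppings. For any decay rates, the result is

$$N(t)=\langle Q\,n(t,D)\rangle,\qquad n(t,D)=\frac{\sin Dt-Dt\cos Dt}{2D^3}.\tag{6}$$

Equations (2) and (6) average the same quantity $Q$ against different functions of $D$. A suitable time integral converts one into the other. For $\Delta_c=0$, the identity $\int_0^\tau n\,dt/t^2=[1-\sin(D\tau)/D\tau]/2D^2$ gives

$$\theta=\pi\int_0^\infty\frac{N(t)}{t^2}\,dt.\tag{7}$$

This integral of echo moments is thus quantized at every temperature.

For general $\Delta_c$, and gates no longer than $T$, we use

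$$\theta_T=\pi\int_0^T\chi(t)\,\frac{N'(t)}{t}\,dt,\tag{8}$$

with the window

$$\chi(t)=\frac2\pi\int_0^{\pi/2}\chi_{m\tan\alpha}(t)\,d\alpha,\qquad \chi_y(t)=\frac{\int_{[t,T]}\cosh[y(u-t)]\,d\rho(u)}{\cosh\big(T\sqrt{D_0^2+y^2}\big)}.\tag{9}$$

The positive measure $\rho$ consists of a unit mass at $u=T$ and the density $D_0T\,I_1(D_0\sqrt{T^2-u^2})/\sqrt{T^2-u^2}$ on $[0,T)$, where $I_1$ is a modified Bessel function. The window decreases from $\chi(0)=1$ and depends only on $T$, $\Delta_c$ and $E_g$.

Our main result is that, for every lattice of the form (1), every temperature, all decay rates and every $T>0$,

$$|\theta_T-\theta|\le\frac{\pi R}{2}\operatorname{sech}\frac{E_gT}{2}.\tag{10}$$

For the RM model, the prefactor $\pi R/2$ can be replaced by $|\theta|$. In particular, $\theta_T\to\theta$ for any nonzero gap.

The table evaluates the RM bound for two SSH lattices of ref. 5.

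| $\Omega_1/2\pi$ | $\Omega_1/\Omega_2$ | $E_g/2\pi$ | $T$ | Bound on relative error |
|---|---|---|---|---|
| 125 MHz | 5.3 | 203 MHz | 10 ns | 0.35% |
| 125 MHz | 5.3 | 203 MHz | 15 ns | 0.015% |
| 118 MHz | 2.15 | 126 MHz | 15 ns | 0.53% |

For the Semenoff insulator, $\Omega_1=\Omega_2$, we have $Q=0$ and the error vanishes at every $T$.

The readout needs no differentiation of data. Setting $\chi=0$ beyond $T$ and integrating by parts gives $\theta_T=\pi\int (N/t)\,d\nu$, with the positive measure $d\nu=\chi\,dt/t-d\chi$. The mass of $\nu$ on $[t_0,T]$ is at most $1+\ln(T/t_0)$, and $|N|\le\langle|Q|\rangle t^3/6$. Suppose that $N/t$ is known to within $\epsilon$ on $[t_0,T]$, and that shorter gates are discarded. The additional error is then at most

$$\pi\epsilon\,[1+\ln(T/t_0)]+\pi\langle|Q|\rangle\,t_0^2/4.$$

Errors in $N/t$ are amplified only logarithmically.

**Optimal accuracy**

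Call a readout *linear, of duration $T$*, if its output is a constant plus a fixed linear combination of field amplitudes, taken from runs in which the unknown couplings act for a total time of at most $T$. The runs may include any known pulses, detunings and velocity selection.

For every such readout $\hat\theta$,

$$\sup|\hat\theta-\theta|\ge\frac\pi2\operatorname{sech}\frac{E_gT}{2}.\tag{11}$$

The supremum is over SSH lattices with real hoppings of either sign and gap at least $E_g$, and $\theta=\pm\pi/2$ is given by Eq. (2). The right side coincides with Eq. (10) for $R=1$. The worst-case error of $\theta_T$ over RM lattices is therefore the smallest possible for a linear readout, including the constant.

**Lattices with more bands**

Additional atomic levels add bands. Let $h(x)$ now be any smooth periodic Hermitian matrix, in which $\Delta_c$ is the energy of level $|a\rangle$. Suppose that no band comes within $D_0=E_g/2$ of an energy $E_F$, and let $\Theta$ be the total Zak phase of the bands below $E_F$. The lossless moment $M$ of the single site $|a_0\rangle$ then obeys

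$$\frac{\partial\Theta}{\partial\Delta_c}=-\int_0^Tw(t)\operatorname{Re}\big[e^{iE_Ft}M(t)\big]\frac{dt}{t}+O\big(T^{7/2}e^{-E_gT/2}\big).\tag{12}$$

Here $w(t)=I_0(D_0\sqrt{T^2-t^2})/I_0(D_0T)$ is the Kaiser window (18). Behind Eq. (12) is the reciprocity familiar from Born effective charges: the response of the polarization to a site energy equals the response of the site occupation to a force.

Integrating over $\Delta_c$ gives the change of $\Theta$ along any interval on which the gap stays open. If the gap above the lowest band stays open as $\Delta_c\to-\infty$, that band reduces to the $a$ sublattice, and $\Theta\to0$ fixes the constant.

Loss can again be removed if the levels other than $|a\rangle$ share one decay rate $\gamma_b$. The measured moment is then $e^{-\gamma_bt}M(t;\Delta_c+i\gamma)$. Since $M$ is entire in $\Delta_c$, its Taylor series undoes the imaginary shift.

## Discussions

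Both errors identified in ref. 5 come from reading the Zak phase at a finite force. The echo moment is a derivative at zero force, so neither error arises. What remains is the effect of a finite gate, which is exponentially small in $E_gT$. Repeating the measurement around a closed cycle of RM parameters gives the winding of the Zak phase, and hence the Chern number of the cycle, with the same bound at each point.

The price is pulsed operation and phase-sensitive detection. The gate is assumed rectangular, which calls for sub-nanosecond switching at the parameters of ref. 5. We have not bounded the errors from finite rise times, reabsorption or collisions. Decay during the waiting times causes no bias, but it weakens the signal. The bound (11) concerns linear readouts, and does not restrict a nonlinear fit to a trusted few-parameter model.

In conclusion, the Zak phase of an SL is an exact linear functional of the echo emitted by an uncooled vapor. Equations (5)–(12) involve only the return amplitude of one site, so they also apply to cold-atom and photonic lattices in which that amplitude can be measured under a weak tilt.

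## Materials and methods

**Echo field and its moments**

Beam 1 alone couples $|b_1\rangle$ only to $|a_0\rangle$. After the write pulse, the amplitude on $|a_0\rangle$ is odd in the sign of that pulse, and the amplitude on $|b_1\rangle$ is even. Likewise, beam 2 alone couples $|b_{-1}\rangle$ only to $|a_0\rangle$. The part of the signal that is odd in both signs therefore enters and leaves the gate on $|a_0\rangle$. For one velocity class it equals

$$e^{(i\delta-\gamma_b)\tau_2}\,B(\delta)\,K(t,\delta)\,A(\delta)\,e^{(-i\delta-\gamma_b)\tau_1},$$

where $A$ describes the probe and write pulses and $B$ the read pulse. Averaging over the velocity distribution $p(\delta)$ gives Eq. (3), with $F\propto pAB$.

Let $h_\gamma=h-i\operatorname{diag}(\gamma_a,\gamma_b)$. Solving $(\partial_t+\delta\partial_x)\psi=-ih_\gamma\psi$ along characteristics gives

$$K(t,\delta)=\Big\langle\Big[\mathcal T\exp\Big(-i\int_{-t/2}^{t/2}h_\gamma(x+\delta u)\,du\Big)\Big]_{aa}\Big\rangle.\tag{13}$$

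Thus $K$ is entire in $\delta$, bounded on horizontal strips, and has bounded derivatives on the real axis. The same holds for $A$ and $B$, because the pulses have finite length.

If $p$ has three integrable derivatives, then $\mathcal E_t=O(|s|^{-3})$. Fourier inversion gives

$$\int\mathcal E_t\,ds=2\pi FK|_{\delta=0},\qquad\int s\,\mathcal E_t\,ds=2\pi i\,\partial_\delta(FK)|_{\delta=0}.$$

Since $K(0,\delta)=1$, we have $s_0=iF'(0)/F(0)$, and Eq. (4) follows.

A run samples only $s>-\tau_1$, so we also bound the tails. For $\operatorname{Im}\delta=\pm\eta$, the hopping term in Eq. (13) has an anti-Hermitian part of norm at most $\sum_j|\kappa_j|\sinh|j\eta u|$. Decay can only reduce the norm of the propagator. For a Maxwell distribution we may shift the contour in Eq. (3) by any $\eta>0$, which gives

$$|\mathcal E_t(s)|\le C_\eta\exp\Big[\sum_j\frac{2|\kappa_j|}{|j|\eta}\Big(\cosh\frac{j\eta t}{2}-1\Big)-\eta|s|\Big],$$

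where $C_\eta=\max_\pm\int|F(\delta\pm i\eta)|\,d\delta$. Restricting the moments to $|s|<\tau_1$ therefore causes an error that falls faster than any exponential in $\tau_1$. For small $\eta$, the exponent turns negative at $|s|\approx\sum_j|j\kappa_j|t^2/4$. This is 23 ns for the first row of the table.

**Response to the force and removal of loss**

Put $d^2=(\Delta_c+i\gamma)^2/4+|\Omega|^2$, so that $D^2=d^2+\mu^2$. The propagator at zero force is

$$U(t)=e^{-ict}\Big[\cos dt-i(h_\gamma-c)\frac{\sin dt}{d}\Big].$$

Apart from its explicit factors of $\Omega$ and $\Omega^*$, it is entire in $d^2$. Duhamel's formula gives

$$M(t)=\int_0^t\big\langle[U(t-u)(-i\partial_x)U(u)]_{aa}\big\rangle\,du.\tag{14}$$

The entry $U_{aa}$ depends on $x$ only through $|\Omega|^2$. The off-diagonal entries are $\Omega$ or $\Omega^*$ times $-ie^{-ict}\sin(dt)/d$. Any function of $|\Omega|^2$ multiplied by $\partial_x|\Omega|^2$ is a total derivative and averages to zero. Since $\Omega^*(-i\partial_x\Omega)=Q-\tfrac i2\partial_x|\Omega|^2$, only the term containing $Q$ survives:

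$$M(t)=-e^{-ict}\Big\langle\frac{Q}{d^2}\int_0^t\sin[d(t-u)]\sin(du)\,du\Big\rangle=-e^{-ict}\langle Q\,n(t,d)\rangle.$$

Hence $N_\gamma=\langle Q\,n(t,d)\rangle$.

We next use the standard integral (ref. 19, Sec. 6.677)

$$\int_0^tJ_0\big(\mu\sqrt{t^2-u^2}\big)\cos(du)\,du=\frac{\sin\big(t\sqrt{d^2+\mu^2}\big)}{\sqrt{d^2+\mu^2}}.\tag{15}$$

It holds for complex $d$ and $\mu$ because both sides are entire. Integration by parts shows that the transformation in Eq. (5) maps $\sin(dt)/d$ to $\sin(Dt)/D$.

The kernel of that transformation does not depend on $d$, and $n(t,d)=-\partial_{d^2}[\sin(dt)/d]$. It therefore also maps $n(t,d)$ to $n(t,D)$, which proves Eq. (6).

**Window and error bound**

Setting $\mu=iD_0$ in Eq. (15) and differentiating with respect to $t$ at $t=T$ gives, for all complex $D$,

$$\int\cos(Du)\,d\rho(u)=\cos\big(T\sqrt{D^2-D_0^2}\big).\tag{16}$$

The right side is the van der Maas function (17). Taking $D=iy$ shows that $\chi_y(0)=1$, and positivity of $\rho$ shows that $\chi_y$ decreases.

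Now use

$$\int_0^u\cosh[y(u-t)]\frac{\sin Dt}{D}\,dt=\frac{\cosh yu-\cos Du}{D^2+y^2}.$$

Integrating against $\rho$ and applying Eq. (16) twice gives

$$\int_0^T\chi_y(t)\frac{\sin Dt}{D}\,dt=\frac{1}{D^2+y^2}\left[1-\frac{\cos\big(T\sqrt{D^2-D_0^2}\big)}{\cosh\big(T\sqrt{D_0^2+y^2}\big)}\right].\tag{17}$$

For $D\ge D_0$, the bracket differs from 1 by at most $\operatorname{sech}D_0T$. Moreover,

$$\frac2\pi\int_0^{\pi/2}\frac{d\alpha}{D^2+m^2\tan^2\alpha}=\frac{1}{D(D+m)},$$

and the integrand is positive. Equation (6) gives $N'/t=\langle Q\sin(Dt)/2D\rangle$. Inserting these three facts into Eq. (8) and comparing with Eq. (2), we obtain

$$|\theta_T-\theta|\le\pi\Big\langle\frac{|Q|}{2D(D+m)}\Big\rangle\operatorname{sech}D_0T.\tag{18}$$

For the RM model, $Q=|\Omega_1|^2-|\Omega_2|^2$ is constant. The prefactor in Eq. (18) then equals $|\theta|$.

In general, let $\phi=\arg\Omega$. Away from the zeros of $\Omega$ we have $Q=\phi'(D^2-m^2)$, so the averaged quantity in Eq. (18) is at most $|\phi'|/2$. Write $\Omega=e^{-iRx}P(e^{2ix})$, where $P$ is a polynomial of degree $R'\le R$ with roots $z_k$. Then

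$$\phi'=-(R-R')+\sum_{k=1}^{R'}\frac{1-|z_k|^2}{|e^{2ix}-z_k|^2}.$$

Each term in the sum is, up to sign, a Poisson kernel of mean 1, or vanishes almost everywhere. Hence $\langle|\phi'|\rangle\le R$, which proves Eq. (10).

**Lower bound**

We use the inequality of Duffin and Schaeffer (20). If $G$ is entire of exponential type at most $T$, and is real and bounded by $\epsilon$ on the real axis, then $|G(iy)|\le\epsilon\cosh Ty$.

Consider the two families $(\Omega_1,\Omega_2)=(\lambda,0)$ and $(0,\lambda)$. For real $|\lambda|\ge D_0$ they have gap at least $E_g$, and Zak phases $\pi/2$ and $-\pi/2$ respectively.

In each family, the unknown coupling is $\lambda$ times a Hermitian operator of norm 1, acting for a time at most $T$. Every amplitude is thus entire in $\lambda$ and bounded by a constant times $e^{T|\operatorname{Im}\lambda|}$. So is any combination of amplitudes with finite total weight. We need only that $\hat\theta$ has exponential type at most $T$, which also holds for $\theta_T$ by Eq. (17).

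The two families coincide at $\lambda=0$. For at least one of them, the entire function $f(\lambda)=\hat\theta(\lambda)\mp\pi/2$ therefore has $|f(0)|\ge\pi/2$. Suppose that $|f|\le\epsilon$ for real $|\lambda|\ge D_0$.

Multiply $f$ by a phase to make $f(0)$ positive. Replace it by $[f(\lambda)+\overline{f(\bar\lambda)}]/2$, and then by its even part. These steps preserve $|f(0)|$, the bound $\epsilon$ and the bound on the type.

The function $G(q)=f(\sqrt{q^2+D_0^2})$ is now entire and satisfies the hypotheses above. Hence

$$\pi/2\le f(0)=G(iD_0)\le\epsilon\cosh D_0T,$$

which proves Eq. (11).

**Several bands**

Let $\Pi=|a\rangle\langle a|$, $h'=\partial_xh$ and $\mathcal G=(z-h)^{-1}$. For $f$ analytic near the spectrum, define

$$L[f]=\oint\frac{dz}{2\pi i}\,f(z)\,\langle a_0|\mathcal GX\mathcal G|a_0\rangle.$$

Using $\partial_x\mathcal G=\mathcal Gh'\mathcal G$ and the eigenbasis of $h(x)$, we find

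$$L[f]=-i\Big\langle\sum_{k,l}\Pi_{lk}\,h'_{kl}\,f[E_k,E_k,E_l]\Big\rangle,\tag{19}$$

where $f[\cdot,\cdot,\cdot]$ is the second divided difference.

Let $f_0$ equal 1 below $E_F$ and 0 above it. Only pairs on opposite sides of the gap contribute to $L[f_0]$, and

$$L[f_0]=2\operatorname{Im}\Big\langle\sum_{E_k<E_F<E_l}\frac{\Pi_{kl}h'_{lk}}{(E_k-E_l)^2}\Big\rangle=\frac1\pi\frac{\partial\Theta}{\partial\Delta_c}.\tag{20}$$

The last equality is the Berry curvature formula for a change of polarization (2), with $\partial h/\partial\Delta_c=\Pi$.

Equation (14) gives $L[e^{-izt}]=-iM(t)$. Since $X$ is Hermitian, $L$ is real on real functions, so

$$L[\sin((z-E_F)t)]=\operatorname{Re}[e^{iE_Ft}M(t)].$$

Also $L[1]=0$. The integral term in Eq. (12) is therefore $\pi L[f_T]$, where

$$f_T(E)=\frac12-\frac1\pi\int_0^Tw(t)\,\frac{\sin\xi t}{t}\,dt,\qquad\xi=E-E_F.$$

It remains to compare $f_T$ with $f_0$. Put $q=\sqrt{\xi^2-D_0^2}$ and $I=I_0(D_0T)$. Equation (15) gives $f_T'=-\sin(Tq)/(\pi qI)$. Since $w(0)=1$, $f_T-f_0$ vanishes as $\xi\to\pm\infty$. For $|\xi|\ge D_0$ it follows that

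$$|f_T-f_0|=\frac1{\pi I}\left|\int_q^\infty\frac{\sin Tq'\,dq'}{\sqrt{q'^2+D_0^2}}\right|\le\frac{2}{\pi ID_0T},\qquad|f_T'|\le\frac{T}{\pi I},\qquad|f_T''|\le\frac{|\xi|T^3}{3\pi I}.$$

For two energies on the same side of the gap, the divided difference of $f_T-f_0$ is bounded by the third estimate. For opposite sides it is bounded by the first two, together with $|E_k-E_l|\ge E_g$.

The bands are bounded, so Eq. (19) gives $L[f_T-f_0]=O(T^3/I)$. Since $I\sim e^{D_0T}/\sqrt{2\pi D_0T}$, this proves Eq. (12).

**Bias of the anti-crossing rule**

For $\Delta_c=0$ and $\Omega_2\to0$, the exact ladders are

$$E_\pm^{[n]}=(2n+\tfrac12)\delta\pm\sqrt{\Omega_1^2+\delta^2/4},$$

with band centers $\pm\Omega_1$. The two main crossings, $E_-^{[0]}=E_+^{[-1]}$ and $E_-^{[-1]}=E_+^{[0]}$, occur at $\delta=\pm2\Omega_1/\sqrt3$ and energies $\mp\Omega_1/\sqrt3$. Their normalized positions between the band centers are $(1\mp1/\sqrt3)/2$. Equation (7) of ref. 5 then returns $\theta_\pm=(1-1/\sqrt3)\pi\approx0.423\pi$, which is 15% below the true value for every $\Omega_1$.
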